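\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{qsnonum}{Question}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The size of the Hofer gap]{The size of the Hofer gap between integrable and autonomous Hamiltonian diffeomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khanevsky showed that every compact symplectic surface carries an integrable Hamiltonian diffeomorphism at positive Hofer distance from the autonomous ones. We study how large this distance can be. On every surface other than the disk and the sphere we exhibit a diffeomorphism with a Morse first integral whose iterates move away from the autonomous set at linear speed. On the disk and the sphere the opposite happens: a Hamiltonian diffeomorphism with a Morse--Bott first integral lies within $13$ times the total area of the autonomous set.
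\end{abstract}

\maketitle

\section{Introduction}

A question of Katok asks whether low-dimensional conservative systems of zero entropy are limits of integrable ones. It led Brandenbursky and Khanevsky \cite{BK,Kh2} to compare two smaller classes of surface maps, the integrable and the autonomous ones. The main theorem of \cite{Kh2} says that the second class is not Hofer-dense in the first. Its proof rests on stability of braids under small perturbations, and gives no indication of whether the two classes differ at large scale. This is the problem treated here.

Throughout, $\Sigma$ is a compact connected surface with an area form $\omega$, and $\Ham(\Sigma)$ is the group generated by Hamiltonians supported in the interior of $\Sigma$. We write $\phi_H^t$ for the flow of $H$ and $\phi_H$ for its time-one map. Hofer's norm and metric are
\[
 \|g\|=\inf_{\phi_H=g}\int_0^1(\max H_t-\min H_t)\,\dd t,\qquad \dist_H(g,h)=\|gh^{-1}\|.
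\]
The set $\Ham_{Aut}(\Sigma)$ consists of the maps $\phi_H$ with $H$ independent of time. A diffeomorphism is \emph{integrable} if it has a \emph{first integral}, that is, a smooth invariant function which is constant on no open set. We denote by $\Ham_{MB}(\Sigma)$ the set of Hamiltonian diffeomorphisms with a Morse--Bott first integral. Morse and Morse--Bott functions are required to be locally constant on $\partial\Sigma$ and to have no critical points there.

\begin{qsnonum}
On which surfaces can an integrable Hamiltonian diffeomorphism be arbitrarily Hofer-far from $\Ham_{Aut}(\Sigma)$?
\end{qsnonum}

To our knowledge, the annulus has been the only known example \cite{Kh1,BK}. We prove the following.

\begin{thm}\label{T:main}
Suppose that $\Sigma$ is neither a disk nor a sphere. There are constants $c,C>0$ and a homomorphism $\ZZ\times\RR\to\Ham(\Sigma)$, $(T,\tau)\mapsto g_{T,\tau}$, such that the maps $g_{T,\tau}$ have a common Morse first integral and
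\[
 c\,\min(|T|,|\tau|)\le \dist_H\big(g_{T,\tau},\Ham_{Aut}(\Sigma)\big)\le C\,\min(|T|,|\tau|).
\]
In particular, $g=g_{1,1}$ is integrable and $\dist_H(g^n,\Ham_{Aut}(\Sigma))\ge c|n|$ for all $n\in\ZZ$.
\end{thm}

The two excluded surfaces are true exceptions.

\begin{thm}\label{T:bounded}
If $\Sigma$ is a disk or a sphere, then every $g\in\Ham_{MB}(\Sigma)$ satisfies
\[
 \dist_H\big(g,\Ham_{Aut}(\Sigma)\big)\le 13\Area(\Sigma).
\]
\end{thm}

\begin{cor}
$\Ham_{MB}(\Sigma)$ lies in a bounded Hofer neighborhood of $\Ham_{Aut}(\Sigma)$ if and only if $\Sigma$ is simply connected.
\end{cor}

We do not know whether Theorem~\ref{T:bounded} extends to arbitrarily degenerate first integrals.

Section~\ref{S:Aut} splits an autonomous Hamiltonian into an essential part and parts supported in disks. Section~\ref{S:Hofer} recalls the spectral invariants of circles and of links. In Section~\ref{S:Proof} we prove Theorem~\ref{T:main} for closed surfaces. Circles in finite covers nearly determine the essential part of an autonomous map close to $g_{T,\tau}$, and leave no room for a large disk part. A link shows that such a part must exist. Section~\ref{S:Other} treats surfaces with boundary and proves Theorem~\ref{T:bounded}.

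\medskip

Related results: the gap in \cite{Kh2} is obtained from the braid stability theorem of Alves and Meiwes \cite{AM}. Maps arbitrarily far from $\Ham_{Aut}$ were found by Polterovich and Shelukhin \cite{PS1} in genus at least four, by Chor \cite{Ch} in genus two and three, and by Khanevsky \cite{Kh3} on the torus; see also Grunder \cite{Gr}. These are chaotic examples. Recently Polterovich and Shelukhin \cite{PS2} found a map of $S^2$ whose iterates escape linearly from $\Ham_{Aut}(S^2)$. By Theorem~\ref{T:bounded}, they escape linearly from $\Ham_{MB}(S^2)$ as well.

The maps $g_{T,\tau}$ are those of \cite{Kh1,BK}, placed in a non-separating annulus. The plan of forcing a large invariant disk by one invariant and excluding it by another also comes from these papers. There it is carried out with Calabi quasimorphisms pulled back by embeddings into spheres, which do not exist in positive genus. We use instead the link invariants of Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CHMSS}, together with a rigidity statement for the essential part (Claim~2 below). The proof of Theorem~\ref{T:bounded} uses Sikorav's trick \cite{Si}. The idea of applying it to make many twists concentric at a uniformly bounded cost is due to Buhovsky, Feuerstein, Polterovich and Shelukhin \cite{BFPS}, who treated autonomous maps of $S^2$.

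\section{Annuli and autonomous flows}\label{S:Aut}

Circles, disks and annuli are compact and smoothly embedded. Put $S^1=\RR/\ZZ$. For an interval $I$, the annulus $S^1\times I$ has coordinates $(x,s)$ and area form $\dd x\wedge\dd s$. A function $e(s)$ generates the flow $(x,s)\mapsto(x+te'(s),s)$. We use the following standard consequences of action-angle coordinates and Moser's method.
\begin{enumerate}[(M1)]
\item An annulus smoothly foliated by circles, with the boundary circles as leaves, is symplectomorphic to some $S^1\times I$ with leaves $S^1\times\{s\}$. A symplectomorphism preserving each leaf has the form $(x,s)\mapsto(x+w(s),s)$.
\item Two symplectic embeddings of a finite disjoint union of disks into the interior of a connected surface differ by a Hamiltonian diffeomorphism.
\item A symplectic embedding of $S^1\times I$ into a closed surface, with connected complement, extends to $S^1\times I'$ for any compact interval $I'\supset I$ whose length is less than the area of the surface.
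\end{enumerate}

In Sections~\ref{S:Aut}--\ref{S:Proof} the surface $\Sigma$ is closed, of genus $\gamma\ge1$. A circle or an annulus is \emph{essential} if it is not contractible in $\Sigma$. An annulus is \emph{parallel} to a circle if its core is isotopic to that circle. Recall that two essential circles with freely homotopic non-zero powers are isotopic as unoriented curves.

Fix an oriented non-separating circle $\alpha$. The \emph{flux} of an oriented circle isotopic to $\alpha$ is the signed area swept by an isotopy from $\alpha$ to it. This is a real number if $\gamma\ge2$, and is defined modulo $\Area(\Sigma)$ if $\gamma=1$. We choose the sign so that in a symplectic annulus the flux of $S^1\times\{s\}$ is $s+\mathrm{const}$.

\begin{lem}\label{L:flux}
Let $\iota_0,\iota_1:S^1\times I\to\Sigma$ be symplectic embeddings such that the oriented circles $\iota_0(\cdot,s)$ and $\iota_1(\cdot,s)$ are isotopic to $\alpha$ and have equal flux. Then $\iota_1=\theta\iota_0$ for some $\theta\in\Ham(\Sigma)$. In particular, circles of equal flux are Hamiltonian isotopic.
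\end{lem}
\begin{proof}
The embeddings are smoothly isotopic, and their images have connected complements of equal area. Moser's method gives a symplectic isotopy $\theta_t$ from the identity with $\theta_1\iota_0=\iota_1$. Its flux class in $H^1(\Sigma;\RR)$ vanishes on $\alpha$; on the torus we first adjust the isotopy by a loop of translations. So this class is represented by a closed form vanishing on the image of $\iota_1$. The symplectic flow dual to this form fixes that image pointwise. Composing with it cancels the flux class and yields a Hamiltonian diffeomorphism.
\end{proof}

\begin{dfn}
A smooth function $E:\Sigma\to\RR$ is \emph{essential} if there are finitely many disjoint essential annuli $V_j\cong S^1\times I_j$ such that $E=e_j(s)$ on $V_j$, and $E$ is locally constant near the closure of $\Sigma\setminus\bigcup V_j$. We call the $V_j$ the \emph{annuli of $E$}.
\end{dfn}

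The following decomposition is a familiar one; compare \cite{HLS}.

\begin{lem}\label{L:decomp}
Every smooth function on $\Sigma$ is a uniform limit of functions
\begin{equation}\label{E:decomp}
 H=E+K_1+\dots+K_p,
\end{equation}
where $E$ is essential, the $K_i$ are supported in the interiors of disjoint disks $D_i$, and $E$ is constant on each $D_i$.
\end{lem}
\begin{proof}
Approximate the function by a Morse function $H_0$. Let $H=r\circ H_0$, where $r:\RR\to\RR$ is smooth, uniformly close to the identity and constant near each critical value of $H_0$. Remove from $\RR$ smaller open intervals about the critical values. The preimage under $H_0$ of what remains is a finite union of disjoint annuli foliated by level circles, and $H$ is locally constant near the closure of their complement.

Each contractible annulus of this family is a boundary collar of a disk. As $\gamma\ge1$, two such disks are nested or disjoint. Let $D_1,\dots,D_p$ be the maximal ones. They miss the essential annuli, and $H$ is constant near each $\partial D_i$. Let $E$ equal this constant on $D_i$ and equal $H$ outside the disks. Let $K_i$ equal $H-E$ on $D_i$ and zero elsewhere.
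\end{proof}

\section{Hofer's metric and spectral invariants}\label{S:Hofer}

Call a union $\Lambda=\Lambda_1\cup\dots\cup\Lambda_k$ of disjoint circles \emph{admissible} if it is a single essential circle, or if it cuts $\Sigma$ into domains of equal area whose closures are planar. As usual, $H\#K$ denotes the Hamiltonian $H_t+K_t\circ(\phi_H^t)^{-1}$, which generates $\phi_H^t\phi_K^t$.

The next theorem is all that we take from Floer theory. For a circle it is the weakly exact case of Theorem~3 of \cite{LZ} and of the homotopy invariance stated after it; see also \cite{Le}. For a link it is Theorem~1.13 of \cite{CHMSS} with $\eta=0$. In (iv) we also use that $\Ham(\Sigma)$ is simply connected \cite[Section~7.2]{Po}.

\begin{thm}\label{T:spectral}
For admissible $\Lambda$ there is a function $c_\Lambda:C^\infty([0,1]\times\Sigma)\to\RR$ such that:
\begin{enumerate}[(i)]
\item $\int_0^1\min(H_t-K_t)\,\dd t\le c_\Lambda(H)-c_\Lambda(K)\le\int_0^1\max(H_t-K_t)\,\dd t$;
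\item if $H$ equals a constant $v_i$ on each $\Lambda_i$, then $c_\Lambda(H)=\frac1k\sum v_i$;
\item $c_\Lambda(H\#K)\le c_\Lambda(H)+c_\Lambda(K)$;
\item if every $H_t$ has zero mean, then $c_\Lambda(H)$ depends only on $\phi_H$;
\item if $\Lambda$ is a circle, then $c_\Lambda(H)=\int_0^1H_t(y(t))\,\dd t-\int u^*\omega$ for some trajectory $y:[0,1]\to\Sigma$ of $H$ with ends on $\Lambda$ and some half-disk $u$ bounded by $y$ and a path in $\Lambda$.
\end{enumerate}
\end{thm}

By (iv) we may regard $c_\Lambda$ as a function on $\Ham(\Sigma)$. It is subadditive and at most the Hofer norm, hence $1$-Lipschitz. The limit $\bar c_\Lambda(\phi)=\lim c_\Lambda(\phi^n)/n$ therefore exists, is invariant under conjugation and is subadditive on commuting pairs. It is $1$-Lipschitz because $\dist_H(\phi^n,\psi^n)\le n\dist_H(\phi,\psi)$. Put
\[
 \mu_\Lambda(H)=\bar c_\Lambda(\phi_H)+\langle H\rangle,
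\]
where $\langle H\rangle$ is the mean of $H$ over $[0,1]\times\Sigma$. For autonomous $H$ this is $\lim c_\Lambda(nH)/n$. We obtain the following rules.
\begin{enumerate}[(a)]
\item If $\langle G\rangle=\langle H\rangle$, then $|\mu_\Lambda(G)-\mu_\Lambda(H)|\le\dist_H(\phi_G,\phi_H)$.
\item For autonomous $H,K$ and $\theta\in\Ham(\Sigma)$ we have $\mu_\Lambda(H\circ\theta)=\mu_\Lambda(H)$ and $\min(H-K)\le\mu_\Lambda(H)-\mu_\Lambda(K)\le\max(H-K)$.
\item If an autonomous $K$ equals a constant $v_i$ on each $\theta(\Lambda_i)$, for some $\theta\in\Ham(\Sigma)$, then $\mu_\Lambda(K)=\frac1k\sum v_i$.
\item If $K$ is as in (c) and $\phi_K$ commutes with $\phi_H$, then $\mu_\Lambda(H\#K)=\mu_\Lambda(H)+\mu_\Lambda(K)$.
\end{enumerate}
For (d), apply subadditivity to $\phi_H\cdot\phi_K$ and to $(\phi_H\phi_K)\cdot\phi_{-K}$, and note that $\mu_\Lambda(-K)=-\mu_\Lambda(K)$ by (c).

\begin{lem}\label{L:critical}
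Let $E$ be an essential function and $\Gamma$ an essential circle. Suppose that a Hamiltonian image of $\Gamma$ misses those annuli of $E$ which are parallel to $\Gamma$. Then $\mu_\Gamma(E)$ is a critical value of $E$.
\end{lem}
\begin{proof}
By (b) we may assume that $\Gamma$ itself misses these annuli. Let $\widetilde\Gamma$ be a line covering $\Gamma$ in the universal cover, and let $\beta$ generate its stabilizer in the deck group. The annuli of $E$ lift to a locally finite family of strips. A compact fundamental segment $\ell\subset\widetilde\Gamma$ meets finitely many of them, say $S_1,\dots,S_r$.

Each $S_i\cap\widetilde\Gamma$ is compact. Otherwise $\beta^nS_i$ meets $\ell$ for infinitely many $n$, so a non-zero power of $\beta$ preserves $S_i$. The annulus covered by $S_i$ is then parallel to $\Gamma$ and meets $\Gamma$, contrary to the assumption.

By (v), $c_\Gamma(nE)=nE(y_n)-\int u_n^*\omega$ for a trajectory $y_n$ of $nE$ which has a lift with both ends on $\widetilde\Gamma$. If $y_n$ is constant, it is a critical point of $E$ and the area term vanishes. If not, it runs along a circle $S^1\times\{s_n\}$ of some $V_j$ with velocity $ne_j'(s_n)$. After applying a power of $\beta$, its lift has both ends in one of the compact sets $S_i\cap\widetilde\Gamma$. Hence $|ne'_j(s_n)|$ is bounded independently of $n$. The lift and the arc of $\widetilde\Gamma$ between its ends form a loop of bounded length in a fixed compact set. Integrating a primitive of the lifted area form along this loop shows that $\int u_n^*\omega$ is bounded.

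Thus $E(y_n(0))\to\mu_\Gamma(E)$ and $\dd E(y_n(0))\to0$. A limit point of the sequence $y_n(0)$ is a critical point with value $\mu_\Gamma(E)$.
\end{proof}

\section{Proof of Theorem~\ref{T:main} for closed surfaces}\label{S:Proof}

Rescaling $\omega$ rescales the Hofer metric, so assume $\Area(\Sigma)=1$. Choose a non-separating annulus $A\cong S^1\times[0,b]$ with $b=0.95$. If $\gamma=1$, take the standard one in $\Sigma=S^1\times S^1$. Put $\alpha=S^1\times\{0\}$ and $A'=S^1\times[0.02,0.92]$.

Let $f:\RR\to[0,1]$ be a smooth function supported in $(0,b)$ such that $f(s)=s$ on $[0.02,0.92]$ and the only critical values of $f$ are $0$ and $m=\max f$. Let $F$ equal $f(s)$ on $A$ and zero elsewhere. Embed a round disk $\Delta$ of area $0.4$ symplectically in the interior of $A'$, and let $\Delta_0\subset\Delta$ be the concentric disk of area $1/3$. Let $\Psi:\Sigma\to[0,1]$ be a smooth function supported in the interior of $\Delta$, rotationally symmetric there, and equal to $1$ on $\Delta_0$. Define
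\[
 g_{T,\tau}=\phi_F^T\,\phi_\Psi^\tau,\qquad T\in\ZZ,\ \tau\in\RR .
\]
The map $\phi_F$ turns $A'$ once around and so fixes it pointwise. Hence the two factors commute, and we have a homomorphism.

All the maps $g_{T,\tau}$ are the identity outside three disjoint annuli: the closures of the two components of $A\setminus A'$ and of $\Delta\setminus\Delta_0$. On each of them they preserve the transverse coordinate, which has no critical points. Any Morse function extending these three coordinates is a common first integral. We will show that
\begin{equation}\label{E:main}
 \min\Big(\frac{|T|}{20},\frac{|\tau|}{4\gamma+8}\Big)\le\dist_H\big(g_{T,\tau},\Ham_{Aut}(\Sigma)\big)\le\min(|T|,|\tau|).
\end{equation}
The upper bound follows by dropping one of the factors.

Inversion is an isometry preserving $\Ham_{Aut}$, so for the lower bound we may assume $T\ge1$. Suppose that
\[
 \dist_H\big(g_{T,\tau},\Ham_{Aut}(\Sigma)\big)<d<T/20 .
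\]
It suffices to prove $|\tau|\le(4\gamma+8)d$. Put $G=TF\#\tau\Psi$. By Lemma~\ref{L:decomp} there is a function $H=E+\sum K_i$ as in \eqref{E:decomp} with $\dist_H(\phi_G,\phi_H)<d$. Adding a constant to $E$, we arrange that $\langle H\rangle=\langle G\rangle$.

For $N\ge2$ let $\Sigma_N\to\Sigma$ be the cyclic cover obtained by cutting $\Sigma$ along $\alpha$ and gluing $N$ copies in a cycle. It is connected and has area $N$, and $A$ has $N$ homeomorphic lifts. Pullbacks of functions are marked by a hat. The pullback of an essential function is essential.

\underline{Claim 1:} for every $N\ge2$ and every essential circle $\Gamma\subset\Sigma_N$,
\[
 |\mu_\Gamma(\widehat E)-\mu_\Gamma(T\widehat F)|\le d .
\]

Since $\Ham(\Sigma)$ is simply connected, lifting isotopies defines a homomorphism $\Ham(\Sigma)\to\Ham(\Sigma_N)$. It does not increase the Hofer norm, so $|\mu_\Gamma(\widehat H)-\mu_\Gamma(\widehat G)|\le d$ by (a).

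Each lift of $\Delta$ or of a disk $D_i$ has area less than $1$, while some component of $\Sigma_N\setminus\Gamma$ has area at least $N/2\ge1$. By (M2), each single lift is missed by a Hamiltonian image of $\Gamma$. Moreover, $\widehat E$ is constant on each lift of $D_i$, and $\phi_{T\widehat F}$ is the identity on each lift of $\Delta$. So (c) and (d) allow us to remove the terms supported in these lifts one at a time, without changing $\mu_\Gamma$. This gives $\mu_\Gamma(\widehat H)=\mu_\Gamma(\widehat E)$ and $\mu_\Gamma(\widehat G)=\mu_\Gamma(T\widehat F)$, and the claim follows.

\underline{Claim 2:} there is $\theta\in\Ham(\Sigma)$ such that
\[
 -3d\le E-TF\circ\theta\le d\quad\text{on all of }\Sigma .
\]

\underline{Step 1:} \emph{profiles.} Fix a lift $\widehat\alpha\subset\Sigma_N$ of $\alpha$. It is non-separating, and we measure flux in $\Sigma_N$ from it. A closed $1$-form with suitable period on $\widehat\alpha$ generates a symplectic flow $\sigma_s$ which adds $s$ to the flux of every circle isotopic to $\widehat\alpha$. For an essential function $Q$ on $\Sigma$ define
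\[
 h_Q(s)=\mu_{\widehat\alpha}(\widehat Q\circ\sigma_s),\qquad s\in\RR .
\]
This function is continuous by (b). The proof of Claim~1 is unchanged if all the Hamiltonians on $\Sigma_N$ are composed with $\sigma_s$, so
\begin{equation}\label{E:profile}
 |h_E(s)-h_{TF}(s)|\le d\qquad\text{for all }s .
\end{equation}
Lemma~\ref{L:flux}, rule (c) and Lemma~\ref{L:critical} give two ways to evaluate $h_Q$.
\begin{itemize}
\item If $\widehat Q$ is constant on a circle of flux $s$, then $h_Q(s)$ is that constant.
\item If a circle of flux $s$ misses the annuli of $\widehat Q$ parallel to $\widehat\alpha$, then $h_Q(s)$ is a critical value of $Q$. By continuity and Sard's theorem, $h_Q$ is constant on any interval of such $s$.
\end{itemize}
The first gives $h_{TF}=Tf$ on $[0,b]$. Observe that a circle in $\Sigma_N$ isotopic to a lift of $\alpha$ can only cover a circle isotopic to $\alpha$. If no annulus of $E$ were parallel to $\alpha$, the function $h_E$ would therefore be constant, and \eqref{E:profile} would give $Tm\le2d$. But $m\ge0.92$ and $d<T/20$. So some annulus of $E$ is parallel to $\alpha$.

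\underline{Step 2:} \emph{the torus.} Let $\gamma=1$ and $N=2$. All annuli of $E$ are now parallel to $\alpha$, since they are disjoint. Their union with all but one of the gaps between them is an annulus foliated by circles on which $E$ is constant. By (M1) and Lemma~\ref{L:flux}, some $\theta\in\Ham(\Sigma)$ takes these circles to circles $S^1\times\{s\}$ of $S^1\times S^1$. As $E$ is constant on the remaining gap, $E\circ\theta^{-1}$ is a function $e(s)$. For $s\in[0,1]$ we have $h_E(s)=e(s)$ and $h_{TF}(s)=Tf(s)$. Thus \eqref{E:profile} proves the claim.

\underline{Step 3:} \emph{higher genus, the annuli parallel to $\alpha$.} Let $\gamma\ge2$. The annuli of $E$ parallel to $\alpha$, together with the annular gaps between them, form one annulus $W$. The other annuli of $E$ miss $W$, so $E$ is constant on each gap. By (M1) we can write $W=S^1\times[s_-,s_+]$, where $E=e(s)$ and the circle at height $s$ has flux $s$.

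Choose $R$ so that $(-R,R)$ contains $[0,b]$ and $[s_-,s_+]$, and take $N>2R+1$. The $N$ lifts of $\alpha$ cut $\Sigma_N$ into pieces of positive genus, so they are pairwise non-isotopic. Hence the annuli of $\widehat E$ parallel to $\widehat\alpha$ lie in a single lift $\widehat W$ of $W$. By (M3), $\widehat W$ extends to an annulus $S^1\times[-R,R]$ in $\Sigma_N$. Its circle at height $s$ has flux $s$, and misses $\widehat W$ if $s\notin[s_-,s_+]$.

By Step~1, $h_E=e$ on $[s_-,s_+]$, and $h_E$ is constant on $[-R,s_-]$ and on $[s_+,R]$. The same argument for $TF$, with $A$ in place of $W$, gives $h_{TF}=Tf$ on $[-R,R]$. Evaluating \eqref{E:profile} at $\pm R$ shows that the two constants are at most $d$ in absolute value. Using \eqref{E:profile} again, we get
\begin{equation}\label{E:W}
 |e-Tf|\le d\ \text{ on }[s_-,s_+],\qquad |e(s_\pm)|\le d,\qquad Tf\le2d\ \text{ outside }(s_-,s_+).
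\end{equation}

\underline{Step 4:} \emph{higher genus, the rest of the surface.} Let $V_j$ be an annulus of $E$ outside $W$, and let $\Gamma\subset\Sigma_N$ be a circle covering $S^1\times\{s\}\subset V_j$. Then $\mu_\Gamma(\widehat E)=e_j(s)$. No lift of $A$ is parallel to $\Gamma$, so $\mu_\Gamma(T\widehat F)\in\{0,Tm\}$ by Lemma~\ref{L:critical}. Claim~1 gives
\[
 e_j(s)\in[-d,d]\cup[Tm-d,Tm+d].
\]
Every value of $E$ on the closure of $\Sigma\setminus W$ is attained on such an annulus or on $\partial W$, hence belongs to this union. The two intervals are disjoint, the closure of $\Sigma\setminus W$ is connected, and $|E|\le d$ on $\partial W$. Therefore $|E|\le d$ outside $W$.

Put $J=[s_-,s_+]\cap[0,b]$. This interval has non-empty interior by \eqref{E:W}. Let $W_J\subset W$ and $A_J\subset A$ be the subannuli $S^1\times J$. Lemma~\ref{L:flux} gives $\theta\in\Ham(\Sigma)$ taking $W_J$ to $A_J$ and respecting the coordinates. On $W_J$ we have $|E-TF\circ\theta|\le d$. Outside $W_J$ we have $|E|\le d$, because $f=0$ outside $[0,b]$, and also $0\le TF\circ\theta\le2d$. This proves Claim~2.

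\underline{Claim 3:} each disk $D_i$ has area less than $1/3$.

The function $E$ is constant on $D_i$. By Claim~2, the values of $F$ on $\theta(D_i)$ lie in an interval of length $4d/T<0.2$. Since $F=s$ on $A'$, the set $\theta(D_i)\cap A'$ has area less than $0.2$. The complement of $A'$ has area $0.1$, so $\Area(D_i)<0.3$.

\underline{Claim 4:} $|\tau|\le(4\gamma+8)d$.

Choose $\gamma+1$ disjoint circles which cut $\Sigma$ into two planar surfaces of areas $1/3$ and $2/3$, each bounded by all of the circles. By (M2) we may assume that $\Delta$ lies in the interior of the larger one. Adding $\partial\Delta_0$ gives a link $L$ with $\gamma+2$ components. It is admissible, having three complementary domains of area $1/3$. The function $\Psi$ equals $1$ on $\partial\Delta_0$ and vanishes on the other components. By (c) and (d),
\[
 \mu_L(G)=\mu_L(TF)+\frac{\tau}{\gamma+2}.
\]
By Claim~3 and (M2), each $D_i$ separately can be moved into the interior of $\Delta_0$, hence off $L$. So (c) and (d) give $\mu_L(H)=\mu_L(E)$. By Claim~2 and (b), $|\mu_L(E)-\mu_L(TF)|\le3d$. Finally, $|\mu_L(G)-\mu_L(H)|\le d$ by (a). Together these yield $|\tau|/(\gamma+2)\le4d$.

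This establishes \eqref{E:main}, and with it Theorem~\ref{T:main} for closed surfaces. \qed

\section{The remaining surfaces}\label{S:Other}

\subsection{Surfaces with boundary other than the disk}
Rescale so that $\Area(\Sigma)=0.99$. Glue to $\Sigma$, along its whole boundary, a connected surface of genus two and area $0.01$. The result is a closed surface $\Sigma'$ of area $1$ and genus at least two.

The interior of $\Sigma$ contains a circle which does not separate $\Sigma'$. If $\Sigma$ has positive genus, take a circle not separating $\Sigma$. Otherwise $\Sigma$ has at least two boundary components, and we take a circle parallel to one of them. Choose the annulus $A$ of Section~\ref{S:Proof} in the interior of $\Sigma$ and parallel to this circle.

Then $g_{T,\tau}\in\Ham(\Sigma)$. The Morse integral and the upper bound are obtained as before. Extension by the identity maps $\Ham_{Aut}(\Sigma)$ into $\Ham_{Aut}(\Sigma')$ and does not increase distances. Hence the lower bound \eqref{E:main} for $\Sigma'$ holds in $\Sigma$ too. Theorem~\ref{T:main} is proved. \qed

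\subsection{The disk and the sphere}
We turn to Theorem~\ref{T:bounded}. The argument is independent of the preceding sections and their notation, apart from (M1) and (M2).

\subsubsection{A normal form.}

\begin{dfn}
Let $S$ be a disk or a sphere, and let $f$ be a symplectomorphism of $S$, which may move the boundary. We call $f$ \emph{reduced} if there are finitely many disjoint annuli in the interior of $S$, each foliated by circles as in (M1), such that
\begin{itemize}
\item $f$ permutes the annuli and takes leaves to leaves;
\item a positive power of $f$ is the identity near the closure of their complement.
\end{itemize}
\end{dfn}

\begin{lem}\label{L:reduce}
Every $g\in\Ham_{MB}(S)$ is a Hofer limit of reduced elements of $\Ham(S)$ which do not interchange the two boundary circles of any of their annuli.
\end{lem}
\begin{proof}
Let $H$ be a Morse--Bott integral. There are finitely many components $K$ of level sets which contain critical points. Each is a point, a critical circle, or a connected graph whose vertices are saddles. Choose $q\ge1$ so that $f=g^q$ preserves each $K$, each side of each critical circle and each edge of each graph. For small $\delta>0$, let $U_K$ be the component of $\{|H-H(K)|<\delta\}$ containing $K$. The disjoint union $U=\bigcup U_K$ is $g$-invariant.

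We first find a smooth function $P$ on $U$ which is constant on the components of level sets of $H$, vanishes on every $K$, and satisfies $\phi_P=f$ on $U$.

If $K$ is a point, the isochore Morse lemma \cite{CV} gives a Darboux coordinate $z$ in which $H$ is a function of $|z|^2$. Then $f(z)=e^{2\pi i w(\pi|z|^2)}z$. The function $w$ is smooth up to $0$, because $f(t)/t$ is a smooth even function of real $t$. If $K$ is a critical circle, the level circles foliate $U_K$ smoothly, and $f(x,s)=(x+w(s),s)$ by (M1). In both cases $P$ is, up to sign, a primitive of $w$.

Let $K$ be a graph and $c=H(K)$. The set $U_K\setminus K$ is a union of open annuli $V$ filled with closed trajectories of $H$, whose periods tend to infinity near $K$. An edge $e$ is a single trajectory, so $f(y)=\phi_H^{t_0}(y)$ for a chosen $y\in e$ and some $t_0$. In a flow box at $y$ we find a smooth function $t_e$, defined near $c$, such that $f=\phi_H^{t_e(H)}$ on a transversal through $y$. As $f$ commutes with the flow, this formula holds on the annuli adjacent to $e$, once $\delta$ is small.

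If $e$ and $e'$ are adjacent to the same $V$, then on $H(V)$ the difference $t_e-t_{e'}$ is a bounded integer multiple of the period. After decreasing $\delta$ it vanishes. In particular, $t_e$ and $t_{e'}$ have the same Taylor series at $c$. Consecutive edges at a saddle are adjacent to a common annulus and $K$ is connected, so all the $t_e$ have the same Taylor series. Define $P=\int_c^Ht_e$ on an annulus adjacent to $e$, and $P=0$ on $K$. For a fixed edge $e_0$, the difference $P-\int_c^Ht_{e_0}$ is on each $V$ a function of $H$ vanishing to infinite order at $c$. So $P$ is smooth, and $\phi_P=f$ on $U_K$ by continuity.

The functions $P\circ g^i$ Poisson commute, and each generates $f$ on $U$. Since $P\circ g^q=P$, the function $\bar P=q^{-2}\sum_{i=0}^{q-1}P\circ g^i$ is $g$-invariant, and $\phi_{\bar P}^{q^2}=g^{q^2}$ on $U$. Let $\kappa:\RR\to[0,1]$ be a cutoff equal to $1$ near $0$ and supported in $(-\delta,\delta)$. Put $Q=\kappa(H-H(K))\bar P$ on each $U_K$, and $Q=0$ elsewhere. Then $Q$ is $g$-invariant, and it tends to zero uniformly as the support of $\kappa$ shrinks.

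The map $g'=g\phi_Q^{-1}$ preserves $H$, and $(g')^{q^2}$ is the identity near every $K$ and near $\partial S$. Remove smaller invariant neighborhoods of these sets, bounded by level circles. What remains is a finite family of annuli foliated by regular level circles, so $g'$ is reduced. It interchanges the boundary circles of no annulus, because $H$ takes different values on them.
\end{proof}

Let $B(a)=\{\pi|z|^2\le a\}\subset\CC$. A \emph{chart} of a disk $D$ of area $a$ is a symplectomorphism $B(a)\to D$. A map of $D$ is \emph{radial} if in some chart it reads $z\mapsto e^{2\pi iw(\pi|z|^2)}z$ with $w$ smooth. If it is the identity near $\partial D$, we can take $w=0$ near $a$, so it belongs to $\Ham_{Aut}(D)$.

\begin{lem}\label{L:nested}
Let $\rho$ be a reduced map of a disk $D$ whose annuli are nested. Then $\rho$ is radial in a chart in which all leaves of these annuli are circles about the origin.
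\end{lem}
\begin{proof}
Different leaves enclose different areas, so each leaf is invariant. Enlarge every complementary region by thin foliated collars, so that $\rho$ still has finite order on it. Each enlarged region is an annulus with invariant boundary circles, or a disk. Uniformizing an invariant conformal structure shows that $\rho$ is smoothly conjugate to a rotation there.

In the central disk take Darboux coordinates near a fixed point in which $\rho$ is a rotation. Foliate a small neighborhood by round circles and remove a smaller round disk. On each of the resulting annular regions, $\rho$ generates a free action of a finite cyclic group, with an annulus as quotient. Extend the foliation given near the boundary across the quotient, and lift it.

We obtain a foliation of $D$ by invariant circles which is standard near its only center. Action-angle coordinates extending the polar ones near the center give the chart, and $\rho$ is radial by (M1).
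\end{proof}

\subsubsection{Merging twists.}
For a disk $D$ and $k\in\Ham(D)$, let $|k|_D$ be the infimum of $\max_{t,y}|K_t(y)|$ over Hamiltonians $K$ supported in the interior of $D$ with $\phi_K=k$. This quantity is subadditive, and is invariant under inversion and under conjugation by symplectomorphisms. We have $\|k\|\le2|k|_D$ and $|[\theta,k]|_D\le2|\theta|_D$. If $k_i\in\Ham(D_i)$ for disjoint disks $D_i\subset D$, then
\begin{equation}\label{E:max}
 \Big|\prod k_i\Big|_D\le\max_i|k_i|_{D_i}.
\end{equation}

\begin{lem}\label{L:move}
Let $D',D''$ be disjoint disks of area $a$ in the interior of a disk $D$, and let $\chi:D'\to D''$ be a symplectomorphism. For every $\epsilon>0$ there is $\theta\in\Ham(D)$ extending $\chi$ with $|\theta|_D\le a+\epsilon$.
\end{lem}
\begin{proof}
We may take $D$ round and $2a+2\epsilon<\Area(D)$. By (M2) and invariance under conjugation, we may assume that $D'$ lies in the open upper half of $B(2a+\epsilon)$ and that $\chi(z)=-z$. On $B(2a+\epsilon)$ the half turn is generated by $a+\epsilon-\pi|z|^2/2$. Cut this function off inside $B(2a+2\epsilon)$.
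\end{proof}

The next lemma is a version of Sikorav's trick.

\begin{lem}\label{L:merge}
Let $D_1,\dots,D_p$ be disjoint disks in the interior of a disk $D$, of areas $a_1\ge\dots\ge a_p$, and let $r_i\in\Ham(D_i)$ be radial. There is a radial $r\in\Ham(D_1)$ with $|r\,(r_1\cdots r_p)^{-1}|_D\le4a_1$.
\end{lem}
\begin{proof}
Let $\chi_i:B(a_i)\to D_i$ be a chart for $r_i$. For a map $u$ supported in the interior of $B(a_i)$ write $u^{(i)}=\chi_iu\chi_i^{-1}$, extended by the identity. Then $r_i=v_i^{(i)}$, where the maps $v_i$ rotate the circles about the origin and so commute. The product $u_i=v_iv_{i+1}\cdots v_p$ is supported in the interior of $B(a_i)$. Put $r=u_1^{(1)}$. Comparing the two sides on each disk, we see that
\[
 r_1\cdots r_p=r\,w_2\cdots w_p,\qquad w_i=u_i^{(i)}\big(u_i^{(i-1)}\big)^{-1},
\]
and all factors commute.

For even $i$ choose pairwise disjoint disks $U_i\subset D$ containing $D_{i-1}\cup D_i$ in their interiors. Do the same for odd $i\ge3$. If $\theta_i\in\Ham(U_i)$ extends $\chi_{i-1}\chi_i^{-1}$, then $w_i=[u_i^{(i)},\theta_i]$. Hence $|w_i|_{U_i}\le2a_i$ by Lemma~\ref{L:move}. Now apply \eqref{E:max} to the even and to the odd factors separately.
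\end{proof}

\begin{prop}\label{P:disk}
Let $f$ be a reduced map of a disk $D$ of area $a$. There is $k\in\Ham(D)$ with $|k|_D\le6a$ such that $kf$ is radial.
\end{prop}
\begin{proof}
For an annulus $V$ of $f$, let $D(V)$ be the disk bounded by its outer boundary. Call $V$ \emph{large} if $\Area(D(V))>a/2$, and \emph{small} otherwise. The large annuli are nested, and each of them is invariant. We use induction on the number of small annuli. If there are none, Lemma~\ref{L:nested} applies.

\underline{Step 1:} \emph{the small disks.} The maximal disks among the $D(V)$ with $V$ small are disjoint, miss the large annuli, and are permuted by $f$. Choose one disk $D_i$ from each cycle of this permutation. Let $q_i$ be the length of the cycle and $a_i=\Area(D_i)$, numbered so that $a/2\ge a_1\ge\dots\ge a_p$.

The return map $f^{q_i}|_{D_i}$ is reduced. Its annuli are those of $f$ lying in $D_i$, with a thin outer collar removed from the outermost one. That annulus is large in $D_i$, so the return map has fewer small annuli than $f$. By induction there is $k_i\in\Ham(D_i)$ with $|k_i|_{D_i}\le6a_i$ such that $k_if^{q_i}|_{D_i}$ is radial. This radial map has finite order near $\partial D_i$. It therefore equals $r_iR_i$, where $R_i$ is a rigid rotation of finite order in its chart and $r_i\in\Ham(D_i)$ is radial. Define $\rho$ by
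\begin{equation}\label{E:rho}
 k_1\cdots k_p\,f=r_1\cdots r_p\,\rho .
\end{equation}
The map $\rho$ agrees with $f$ outside the maximal disks, and its return map to $D_i$ is $R_i$. So it has finite order on the union of these disks, and it is reduced with respect to the large annuli alone. By Lemma~\ref{L:nested} it is radial in a chart $\chi$ in which the large annuli are concentric.

\underline{Step 2:} \emph{merging.} By \eqref{E:max}, $|k_1\cdots k_p|_D\le3a$. Lemma~\ref{L:merge} replaces $r_1\cdots r_p$ by one radial $r\in\Ham(D_1)$ at cost at most $2a$. Thus $r\rho=k'f$ with $|k'|_D\le5a$. It remains to make $r\rho$ radial at cost at most $a$.

\underline{Step 3:} \emph{centering.} Let $Z$ be the disk bounded by the inner boundary of the innermost large annulus $V$. If there are no large annuli, put $Z=D$. In the chart $\chi$ the map $\rho|_Z$ is radial of finite order, hence a rigid rotation. Let $D'=\chi(B(a_1))$. The chart of $r$ and the chart $\chi$ give a symplectomorphism $\psi:D_1\to D'$. The map $r'=\psi r\psi^{-1}$, extended by the identity, is radial in the chart $\chi$.

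Suppose that $D_1\not\subset Z$. Then $D_1$ misses $D(V)$, which contains $D'$ because $a_1\le a/2$. For any extension $\theta\in\Ham(D)$ of $\psi$ we have $r'r^{-1}=[\theta,r]$. Lemma~\ref{L:move} gives $|r'r^{-1}|_D\le2a_1\le a$, and $r'\rho$ is radial.

Suppose that $D_1\subset Z$. Choose a slightly smaller concentric disk $Z'\subset Z$ containing $D_1$ and $D'$ in its interior. The rotation $\rho|_Z$ can be undone by at most half a turn. So there is $v\in\Ham(Z)$, radial in the chart $\chi$, such that $|v|_D\le a/2$ and $v\rho$ is the identity on $Z'$. By (M2), $\psi$ extends to some $\theta\in\Ham(Z')$; its norm plays no role. This $\theta$ commutes with $v\rho$, and therefore
\[
 rv\rho=\theta^{-1}(r'v\rho)\,\theta .
\]
Thus $rv\rho$ is radial in the chart $\theta^{-1}\chi$. It differs from $r\rho$ by $rvr^{-1}$, which costs at most $a/2$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{T:bounded}.}
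By Lemma~\ref{L:reduce} we may assume that $g$ is reduced and interchanges the boundary circles of no annulus. Put $a=\Area(\Sigma)$.

If $\Sigma$ is a disk, Proposition~\ref{P:disk} gives a radial map $kg$ with $\|k\|\le12a$. It is the identity near the boundary, hence autonomous.

If $\Sigma$ is a sphere, form the finite tree whose edges are the annuli of $g$ and whose vertices are the components of their complement. The map $g$ acts on this tree without inverting an edge, so it fixes a vertex. The complement of the corresponding region is a union of disjoint disks permuted by $g$, each with one of the annuli as a boundary collar. Treat these disks as in Step~1 above, applying Proposition~\ref{P:disk} to the return maps. We obtain
\[
 k_1\cdots k_p\,g=r_1\cdots r_p\,\rho
\]
as in \eqref{E:rho}. The $k_i$ are supported in disjoint disks and satisfy $|k_i|_{D_i}\le6a$, so $\|k_1\cdots k_p\|\le12a$.

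This time $\rho$ has finite order on the whole sphere. By uniformization and the equivariant Moser method it is symplectically conjugate to a rigid rotation, so $\|\rho\|\le a/2$. The map $r_1\cdots r_p$ is autonomous, since its factors are generated by autonomous Hamiltonians with disjoint supports. Its distance from $g$ is at most $12a+a/2<13a$. \qed

\end{document}
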